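\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Hr}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Op}{Op}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{The optimal complexity of multilevel Richardson-Romberg extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimal cost of computing $\E[Y_0]$ with root mean squared error $\eps$ from approximations $Y_h$ whose bias expands in powers of $h^\alpha$ and which satisfy $\|Y_h-Y_0\|_2^2\le V_1h^\beta$. Put $L=\log(1/\eps)$. Under the assumptions of Lemaire and Pag\`es, the cost $\eps^{-2}L$ of their ML2R estimator for $\beta=1$ drops to $\eps^{-2}(\log L)^2$, and the cost $\eps^{-2}e^{c\sqrt L}$ for $\beta<1$ drops to $\eps^{-2}(L/\log L)^{(1-\beta)(1+2/\alpha)}$. No algorithm, even adaptive or nonlinear, does better. These rates are special cases of a two-sided bound that holds for all $\alpha,\beta$ and for arbitrary bounds on the remainders of the expansion. For $\beta=1$ we also find the exact asymptotic constant. We verify the required remainder bounds for the Euler scheme of an elliptic diffusion with analytic coefficients and for a class of nested simulations.
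\end{abstract}

\section{Introduction}
This paper is concerned with how far extrapolation can reduce the cost of a multilevel Monte Carlo simulation. We want $I_0=\E[Y_0]$, but can only simulate approximations $Y_h$, $h\in\Hr=\{1/n,\ n\ge1\}$, at cost $1/h$. They satisfy
\[
\E[Y_h]=\E[Y_0]+c_1h^\alpha+c_2h^{2\alpha}+\cdots,\qquad \|Y_h-Y_0\|_2^2\le V_1h^\beta .
\]
Throughout, $\eps$ is the prescribed root mean squared error (RMSE) and $L=\log(1/\eps)$.

The multilevel estimator (MLMC) of Heinrich and Giles \cite{Hei,Gil} uses only the first order of the bias. It costs $\eps^{-2}$, $\eps^{-2}L^2$ or $\eps^{-2-(1-\beta)/\alpha}$ according as $\beta>1$, $\beta=1$ or $\beta<1$. Lemaire and Pag\`es \cite{LP} combined it with the multistep extrapolation of \cite{Pag}, along the geometric refiners $n_i=M^{i-1}$. Their main theorem \cite[Theorem 3.12]{LP} assumes an expansion at every order, with geometrically bounded coefficients and uniformly bounded remainders. It shows that the resulting ML2R estimator costs at most a constant times
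\[
\eps^{-2}L\quad(\beta=1),\qquad \eps^{-2}e^{\frac{1-\beta}{\sqrt\alpha}\sqrt{2L\log M}}\quad(\beta<1).
\]
Later work gives limit theorems \cite{GLP} and better non-asymptotic parameters \cite{BCLPT}. To our knowledge these two rates have remained the best available.

We show that, under the same assumptions, the optimal cost is
\begin{equation}\label{eq:intro}
\begin{cases}
\sim\kappa V_1\big(1+\frac2\alpha\big)^2\,\eps^{-2}(\log L)^2&\text{if }\beta=1,\\[2pt]
\asymp\eps^{-2}(L/\log L)^{(1-\beta)(1+2/\alpha)}&\text{if }\beta<1,
\end{cases}
\qquad \kappa=\min_{M>1}\frac{M-1}{(\log M)^2}=1.544\ldots
\end{equation}
In the cost model of nested Monte Carlo, $\kappa$ is replaced by $1$.

The growth assumptions of \cite{LP} force the expansion to converge, and we remove them. Let $B_Rh^{\alpha R}$ bound the remainder of order $R$, where $B_R\in[0,+\infty]$ is arbitrary. Theorem~\ref{thm:main} says that the optimal cost is, up to constants, that of an MLMC estimator whose finest refiner is
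\begin{equation}\label{eq:nstar}
n_*(\eps)=\min\Big\{\eps^{-2/\beta},\ \min_{R\ge1}R^{2/\alpha}\max\big(R,(B_R/\eps)^{\frac1{\alpha R}}\big)\Big\}.
\end{equation}
The lower bound concerns algorithms that access the problem only by sampling the $Y_h$. For $\beta\ne1$ we obtain the order of the cost, but not its exact constant.

Several ingredients are borrowed. The optimality of Chebyshev nodes for noisy extrapolation goes back to Hoel and Levine \cite{HL}. Low, Kliuchnikov and Wiebe \cite{LKW} rounded such nodes to integer step numbers, for $\alpha=2$, with weights of $\ell^1$-norm $O(\log R)$. This idea has been developed in quantum simulation \cite{WW,ML25}, and \cite{ML26} suggests combining such extrapolation with multilevel sampling. We need a variant whose weights are bounded. Reusing the same samples on all levels is the principle of the coupled-sum estimator of Rhee and Glynn \cite{RG} and of multifidelity Monte Carlo \cite{PWG}. Our lower bound applies the van Trees inequality \cite{GL} to Gaussian families with polynomial biases. Optimality of multilevel methods has been studied in other models, without a bias expansion, for instance in \cite{CDMR,PJ}.

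Section~\ref{sec:prelim} fixes the assumptions and the model of computation. Section~\ref{sec:main} constructs the estimator and the hard families, and proves the main theorem. Section~\ref{sec:appli} treats the Euler scheme and nested Monte Carlo, and Section~\ref{sec:practi} collects the parameters. The appendices contain the polynomial lemmas and the analysis of the Euler scheme.

\medskip\noindent{\sc Notations:}
$\bullet$ $Y[n]$ stands for $Y_{1/n}$, and $\psi[n]$ for $\psi(1/n)$.

\noindent$\bullet$ $C$ and $c$ are positive constants that may change from line to line. In Section~\ref{sec:main} they depend only on $\alpha,\beta,V_0,V_1$, unless stated otherwise. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

\noindent$\bullet$ For $n\ge1$, $\Sigma_\beta(n)$ equals $1$ if $\beta>1$, $1+\log n$ if $\beta=1$, and $n^{(1-\beta)/2}$ if $\beta<1$.

\section{Preliminaries}\label{sec:prelim}
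\subsection{Assumptions on the weak and strong errors}
Fix $\alpha,\beta,V_0,V_1>0$ and a sequence $B=(B_R)_{R\ge1}$ in $[0,+\infty]$. Let $\F$ be the class of families $(Y_h)_{h\in\Hr\cup\{0\}}$ with the following two properties.
\begin{description}
\item[Bias expansion:] there are real numbers $c_1,c_2,\dots$ such that
\begin{equation}\tag{$WE$}\label{WE}
\Big|\E[Y_h]-\E[Y_0]-\sum_{k=1}^{R-1}c_kh^{\alpha k}\Big|\le B_Rh^{\alpha R},\qquad R\ge1,\ h\in\Hr .
\end{equation}
\item[Strong error:]
\begin{equation}\tag{$SE$}\label{SE}
\var(Y_0)\le V_0,\qquad\|Y_h-Y_0\|_2^2\le V_1h^\beta,\quad h\in\Hr .
\end{equation}
\end{description}
An expansion of finite order corresponds to $B_R=+\infty$ for large $R$.

\begin{Remark}\label{rq:LP}
In \cite[Theorem 3.12(a)]{LP} the remainder in \eqref{WE} is written $(c_R+\eta_R(h))h^{\alpha R}$. It is assumed there that the functions $\eta_R$ are uniformly bounded and that $|c_R|^{1/R}$ has a limit in $(0,+\infty)$. After rescaling the largest step to $1$, this gives \eqref{WE} with $B_R=A_0A_1^R$ for some $A_0,A_1>0$.
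\end{Remark}

\subsection{Algorithms, cost and complexity}
Let $Y^{(k)}$, $k\ge1$, be independent copies of the family. An \emph{algorithm} successively chooses distinct pairs $(k,n)$ and observes $Y^{(k)}[n]$. Each choice may depend on earlier observations and on an independent random seed. It stops after an almost surely finite number of steps and returns a measurable function $\hat I$ of the seed and the observations.

If $S_k$ is the set of refiners requested for the $k$-th copy, then $\Cost=\sum_k\cost(S_k)$. As in \cite{LP}, there are two cost models:
\[
\text{additive: }\cost(S)=\sum_{n\in S}n,\qquad\text{nested: }\cost(S)=\max S .
\]
The first describes time discretization and the second nested Monte Carlo. We let $\kappa$ be as in \eqref{eq:intro} in the additive model, and $\kappa=1$ in the nested model.

\begin{Definition}
The complexity $\Comp(\eps)$ is the infimum of $\sup_{Y\in\F}\E[\Cost]$ over all algorithms such that $\|\hat I-I_0\|_2\le\eps$ for every $Y\in\F$.
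\end{Definition}

For $\eps,\eta\in(0,1]$, formula \eqref{eq:nstar} gives
\begin{equation}\label{eq:scal}
1\le n_*(\eps)\le n_*(\eta\eps)\le\eta^{-\max(2/\beta,1/\alpha)}n_*(\eps).
\end{equation}

\section{Optimal multilevel simulation}\label{sec:main}
\subsection{Well-conditioned refiners (Step 1)}
Let $m\ge R\ge2$ be integers. We define the refiners by $n_1=m$ and
\begin{equation}\label{eq:ref}
n_{i+1}=\big\lceil n_i(y_i/y_{i+1})^{1/\alpha}\big\rceil,\qquad y_i=\frac1{4R^2}+\cos^2\frac{(i-1)\pi}{2(R-1)},\quad 1\le i\le R .
\end{equation}
Thus we round up the \emph{ratios} of shifted Chebyshev nodes, which can only improve the conditioning. The weights are the usual ones:
\begin{equation}\label{eq:w}
\w_i=\prod_{j\ne i}\big(1-(n_j/n_i)^\alpha\big)^{-1},\qquad\W_j=\sum_{i\ge j}\w_i .
\end{equation}
By Lagrange interpolation, $\sum_i\w_ip(n_i^{-\alpha})=p(0)$ for every polynomial $p$ of degree less than $R$. For $R=1$ we set $n_1=m$ and $\w_1=1$.

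\begin{Lemma}\label{lem:ref}
$(a)$ $n_R\le e\,m\,(5R^2)^{1/\alpha}$ and $n_{i+1}\le2\cdot41^{1/\alpha}n_i$.

\noindent$(b)$ $\sum_{i=1}^R|\w_i|\le\cosh1<2$.

\noindent$(c)$ $\sum_{j=2}^R|\W_j-1|\le1$.
\end{Lemma}
The proof is given in Appendix~\ref{app:A}.

\subsection{Variance and cost of the estimator (Step 2)}
Put $\bar n=n_R$. Summation by parts gives
\begin{equation}\label{eq:abel}
\sum_{i=1}^R\w_i\E Y[n_i]=\E Y[\bar n]+\sum_{i=2}^R(\W_i-1)\,\E\big(Y[n_i]-Y[n_{i-1}]\big).
\end{equation}
We estimate the first term on a geometric sequence of levels that is separate from the refiners. By Lemma~\ref{lem:ref}$(c)$, the second term is no more expensive than a single level.

Fix a real root $M>1$ and a size parameter $\tau>0$. Set
\[
J=\Big\lceil\frac{\log\bar n}{\log M}\Big\rceil,\quad u_j=\min(\lceil M^j\rceil,\bar n),\quad N_j=\big\lceil\tau u_j^{-\frac{1+\beta}2}\big\rceil,\quad t_i=\tau|\W_i-1|\,n_i^{-\frac{1+\beta}2}.
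\]
With the convention $Y[u_{-1}]=0$, our estimator is $\hat I=\hat I_1+\hat I_2$, where
\begin{equation}\label{eq:est}
\begin{split}
\hat I_1&=\sum_{j=0}^J\frac1{N_j}\sum_{k=1}^{N_j}\big(Y^{(k)}[u_j]-Y^{(k)}[u_{j-1}]\big),\\
\hat I_2&=\sum_{i=2}^R\frac{\W_i-1}{t_i}\sum_{k=1}^{P_i}\big(Y^{(i,k)}[n_i]-Y^{(i,k)}[n_{i-1}]\big).
\end{split}
\end{equation}
All levels of $\hat I_1$ use the same copies. The $Y^{(i,k)}$ are further independent copies, and the $P_i$ are independent Poisson variables with means $t_i$.

\begin{Proposition}\label{pro:est}
Let $Y\in\F$.

\noindent$(a)$ $|\E\hat I-I_0|\le2B_Rm^{-\alpha R}$.

\noindent$(b)$ If $M=2$, then $\var(\hat I)\le C\,\Sigma_\beta(\bar n)/\tau$ and $\E[\Cost]\le C\big(\tau\Sigma_\beta(\bar n)+\bar n\big)$.

\noindent$(c)$ If $\beta=1$, then, with a constant $C_M$ that also depends on $M$,
\[
\var(\hat I)\le\frac{V_1(M-1)J+C_M}\tau,\qquad\E[\Cost]\le\tau(\chi J+C_M)+C_M\bar n .
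\]
Here $\chi=1$ in the additive model and $\chi=1-1/M$ in the nested model.
\end{Proposition}

\begin{proof}
The mean of $\hat I$ is \eqref{eq:abel}, so $(a)$ follows from \eqref{WE} and Lemma~\ref{lem:ref}$(b)$.

By \eqref{SE} and Lemma~\ref{lem:ref}$(a)$, $\|Y[n_i]-Y[n_{i-1}]\|_2^2\le Cn_i^{-\beta}$. The formula for the variance of a compound Poisson sum gives
\[
\var(\hat I_2)\le\frac C\tau\sum_i|\W_i-1|\,n_i^{\frac{1-\beta}2}\le\frac C\tau\max\big(1,\bar n^{\frac{1-\beta}2}\big).
\]
The expected cost of $\hat I_2$ is at most $2\sum_it_in_i\le2\tau\max(1,\bar n^{(1-\beta)/2})$.

Let $\mathrm A_j$ denote the average over the first $N_j$ copies. Then
\[
\hat I_1=\mathrm A_0Y[\bar n]+\sum_{j=1}^J(\mathrm A_j-\mathrm A_{j-1})\big(Y[\bar n]-Y[u_{j-1}]\big).
\]
The sequence $(N_j)$ is non-increasing, and $\mathrm{cov}(\mathrm A_jX,\mathrm A_kX')=\mathrm{cov}(X,X')/\max(N_j,N_k)$. So the terms above are uncorrelated. Define the non-increasing sequence
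\[
v_0=(\sqrt{V_0}+2\sqrt{V_1})^2,\qquad v_j=V_1\big(u_{j-1}^{-\beta/2}+\bar n^{-\beta/2}\big)^2\quad(1\le j\le J),\qquad v_{J+1}=0 .
\]
Summing by parts twice, we get
\begin{align*}
\var(\hat I_1)&\le\frac{v_0}{N_0}+\sum_{j=1}^J\Big(\frac1{N_j}-\frac1{N_{j-1}}\Big)v_j=\sum_{j=0}^J\frac{v_j-v_{j+1}}{N_j}\\
&\le\frac1\tau\Big(v_0+\sum_{j=1}^Jv_j\big(u_j^{\frac{1+\beta}2}-u_{j-1}^{\frac{1+\beta}2}\big)\Big).
\end{align*}
The cost of $\hat I_1$ is at most $\sum_jN_ju_j\le\tau\sum_ju_j^{(1-\beta)/2}+\sum_ju_j$. This proves $(b)$.

For $\beta=1$, the last sum in the variance bound is at most $V_1\sum_j(u_j/u_{j-1}-1)+C_M$. The nested cost of $\hat I_1$ is
\[
N_0+\sum_{j\ge1}N_j(u_j-u_{j-1})\le\tau\Big(1+\sum_{j\ge1}\Big(1-\frac{u_{j-1}}{u_j}\Big)\Big)+\bar n .
\]
Since $u_j/u_{j-1}\le M+M^{1-j}$, claim $(c)$ follows.
\end{proof}

\subsection{Gaussian families that are hard to extrapolate (Step 3)}
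Fix $\eta\in(0,1)$ and put $V=(1-\eta)V_1$. Let $\xi$ be a standard Gaussian variable and $(W_t)$ an independent Brownian motion. To a function $\mu$ on $\Hr\cup\{0\}$ we attach the family
\[
Y^\mu_h=\mu(h)+\sqrt{V_0}\,\xi+\sqrt V\,W_{h^\beta}.
\]
We call $\mu$ \emph{admissible} if it satisfies \eqref{WE} and $|\mu(h)-\mu(0)|^2\le\eta V_1h^\beta$ on $\Hr$. In that case $Y^\mu\in\F$. Admissible functions form a convex set.

Let $S=\{k_1<\dots<k_p\}$. Since Brownian increments are independent, the Fisher information on $\theta$ in $(Y^{\mu+\theta\psi}[k])_{k\in S}$ is
\begin{equation}\label{eq:info}
\|\psi\|_S^2=\frac{\psi[k_p]^2}{V_0+Vk_p^{-\beta}}+\frac1V\sum_{j=2}^p\frac{(\psi[k_j]-\psi[k_{j-1}])^2}{k_{j-1}^{-\beta}-k_j^{-\beta}} .
\end{equation}

\begin{Lemma}\label{lem:vT}
Assume that $\psi(0)=1$ and that $\|\psi\|_S^2\le\rho\cost(S)$ for every finite $S$. Suppose an algorithm has RMSE at most $\eps$ and expected cost at most $\mathcal C$ on all the families $Y^{\mu+\theta\psi}$, $|\theta|\le K\eps$. Then
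\[
\mathcal C\ge\frac{1-\pi^2/K^2}{\rho\,\eps^2}.
\]
\end{Lemma}

\begin{proof}
Given the past, each observation is Gaussian, with a mean affine in $\theta$ and a variance independent of $\theta$. So the likelihood of a complete run, relative to $\theta=0$, is $\ell_\theta=\exp(\theta U-\theta^2Q/2)$, where $U$ does not depend on $\theta$ and $Q=\sum_k\|\psi\|_{S_k}^2$. Under $\theta$, the score $U-\theta Q$ is the terminal value of a martingale with bracket $Q$. Hence it is centered, with variance $\E_\theta Q\le\rho\,\mathcal C$.

Let $p$ be the density proportional to $\cos^2(\pi\theta/(2K\eps))$ on $[-K\eps,K\eps]$. Its Fisher information is $\pi^2/(K\eps)^2$. Integration by parts gives
\[
\E_0\int(\hat I-\mu(0)-\theta)\,\partial_\theta(\ell_\theta p)\,d\theta=1 .
\]
Schwarz's inequality then yields $1\le\eps^2\big(\rho\,\mathcal C+\pi^2/(K\eps)^2\big)$.
\end{proof}

We now need a bias that leaves $1$ very close to $h=0$ and yet has small Taylor remainders. The next lemma, proved in Appendix~\ref{app:A}, provides it.

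\begin{Lemma}\label{lem:poly}
Let $m\ge1$ be an integer and $\nu=m^{1+2/\alpha}$. There are a polynomial $G(x)=\sum_ka_kx^k$ of degree at most $Cm$ and a continuous function $g:[0,1]\to[0,1]$, of class $C^2$ on $(0,1]$, such that $g(0)=1$, $g(1)=0$, $g(h)=G(h^\alpha)$ on $\Hr\cup\{0\}$, and
\begin{align}
|hg'(h)|+|h^2g''(h)|&\le C\min\big(\nu h,(\nu h)^{-1}\big),&&0<h\le1,\label{eq:g1}\\
\Big|g(h)-\sum_{k<R}a_kh^{\alpha k}\Big|&\le\big(C\nu^\alpha/R^2\big)^Rh^{\alpha R},&&R\ge1,\ h\in\Hr .\label{eq:g2}
\end{align}
The constant $C$ depends only on $\alpha$.
\end{Lemma}

\begin{Proposition}\label{pro:hard}
Let $\beta\le1$ and $K\ge1$. If $n_*=n_*(\eps)$ is large enough, there is a function $\psi$ with $\psi(0)=1$ such that $\theta\psi$ is admissible for $|\theta|\le K\eps$, and $\|\psi\|_S^2\le\rho\cost(S)$ for all $S$, where
\[
\rho=Cn_*^{\beta-1}\quad\text{if }\beta<1,\qquad\rho=\frac{1+o(1)}{\kappa V(\log n_*)^2}\quad\text{as }n_*\to\infty\quad\text{if }\beta=1 .
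\]
The threshold, the constant $C$ and the $o(1)$ may depend on $K$ and $\eta$, but not on $B$ or $\eps$.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:poly} with the largest $m$ such that $\nu\le c\,n_*$, where $c$ is small. Then $\nu\asymp n_*$. Integrating \eqref{eq:g1} gives $1-g(h)\le C\nu h$ and $g(h)\le C/(\nu h)$.

\smallskip\noindent{\sc Step 1} (admissibility). Let $|\theta|\le K\eps$. Since $\nu\le c\,\eps^{-2/\beta}$, for $c$ small we have
\[
|\theta|(1-g(h))\le CK\eps(\nu h)^{\beta/2}\le\sqrt{\eta V_1}\,h^{\beta/2}.
\]
If $R>\deg G$, the remainder of order $R$ of $g$ vanishes. If $R\le\deg G$, then $R^{1+2/\alpha}\le C\nu<n_*$. So \eqref{eq:nstar} forces $R^{2/\alpha}(B_R/\eps)^{1/(\alpha R)}\ge n_*$, that is,
\[
B_R\ge\eps\,(n_*^\alpha/R^2)^R\ge K\eps\,(C\nu^\alpha/R^2)^R .
\]
By \eqref{eq:g2}, $\theta g$ is admissible. For every integer $k\ge1$ we have $\Hr/k\subset\Hr$, so $\theta g(\cdot/k)$ is admissible too. So is any average of these functions.

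\smallskip\noindent{\sc Step 2} (case $\beta<1$). Take $\psi=g$, and let $n=\max S$. Schwarz's inequality in \eqref{eq:info}, followed by \eqref{eq:g1}, gives
\[
\|g\|_S^2\le\frac{g[n]^2}{V_0}+\frac1{\beta V}\int_{1/n}^1g'(h)^2h^{1-\beta}dh\le C\nu^\beta\min\big(1,(n/\nu)^2\big)\le C\nu^{\beta-1}n .
\]
In both models $n\le\cost(S)$.

\smallskip\noindent{\sc Step 3} (case $\beta=1$). We spread the bias evenly over the scales. Put $t_0=\sqrt{\log\nu}$, $\Delta=\log\nu-2t_0$ and
\[
\psi(h)=\frac1\Delta\int_{t_0}^{\log\nu-t_0}g\big(h/\lceil e^t\rceil\big)\,dt .
\]
By \eqref{eq:g1}, the function $\gamma(t)=g(e^{-t})$ satisfies $|\gamma''(t)|\le Ce^{-|t-\log\nu|}$. Also $0\le\log\lceil e^t\rceil-t\le e^{-t_0}$ on the range of integration. Therefore, for $h=e^{-v}$,
\[
-h\psi'(h)=\frac1\Delta\Big(\int_{t_0}^{\log\nu-t_0}\gamma'(v+t)\,dt+O(e^{-t_0})\Big).
\]
As $0\le\gamma\le1$, this gives $|h\psi'(h)|\le\delta:=(1+Ce^{-t_0})/\Delta$. Moreover $g(h)\le C(\nu h)^{-1/2}$, whence $\psi[n]^2\le Cne^{-t_0}/\Delta^2$. With $M_j=k_j/k_{j-1}$, formula \eqref{eq:info} yields
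\[
\|\psi\|_S^2\le\frac{Ce^{-t_0}}{\Delta^2}\,k_p+\frac{\delta^2}V\sum_{j=2}^pk_j\frac{(\log M_j)^2}{M_j-1}.
\]
In the additive model the last sum is at most $\kappa^{-1}\sum_jk_j$, by the definition of $\kappa$. In the nested model we use $(\log M)^2\le(M-1)^2/M$, which bounds it by $\sum_j(k_j-k_{j-1})\le k_p$. Finally $t_0\to\infty$ and $\Delta\sim\log n_*$.
\end{proof}

\subsection{The optimal cost}
\begin{Theorem}\label{thm:main}
Let $\alpha,\beta,V_0,V_1>0$, let $B$ be arbitrary, and let $n_*$ be defined by \eqref{eq:nstar}. The following hold in both cost models.
\begin{enumerate}
\item[$(a)$] There is $C=C(\alpha,\beta,V_0,V_1)$ such that, for every $\eps\in(0,1]$,
\[
C^{-1}\,\frac{\Sigma_\beta(n_*(\eps))^2}{\eps^2}\le\Comp(\eps)\le C\,\frac{\Sigma_\beta(n_*(\eps))^2}{\eps^2}.
\]
\item[$(b)$] If $\beta=1$ and $n_*(\eps)\to\infty$ as $\eps\to0$, then
\[
\Comp(\eps)\sim\kappa V_1\,\eps^{-2}\big(\log n_*(\eps)\big)^2 .
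\]
\end{enumerate}
The upper bounds are achieved by the estimator \eqref{eq:est}.
\end{Theorem}

\begin{Corollary}\label{cor:gev}
Let $B_R=A_0A_1^R(R!)^s$ with $A_0,A_1>0$ and $s\ge0$. As $\eps\to0$,
\[
n_*(\eps)\asymp(L/\log L)^{1+2/\alpha}\quad\text{if }s<\alpha,\qquad n_*(\eps)\asymp L^{(2+s)/\alpha}\quad\text{if }s\ge\alpha,
\]
with constants that also depend on $A_0,A_1,s$. Hence $\Comp(\eps)\asymp\eps^{-2}n_*^{1-\beta}$ if $\beta<1$, and
\[
\Comp(\eps)\sim\kappa V_1\Big(\frac{2+\max(\alpha,s)}\alpha\Big)^2\eps^{-2}(\log L)^2\quad\text{if }\beta=1 .
\]
\end{Corollary}

\paragraph{Comments.} By Remark~\ref{rq:LP}, the case $s=0$ covers the setting of \cite{LP}. It gives \eqref{eq:intro}.
\begin{itemize}
\item In \eqref{eq:nstar}, the factor $R^{2/\alpha}$ is the price of stable extrapolation. The term $R$ inside the maximum comes from the refiners being distinct integers. It causes the change of regime at $s=\alpha$.
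\item If $B_R$ is positive and finite for $R\le\bar R$ and infinite afterwards, then $n_*\asymp\eps^{-\min(2/\beta,1/(\alpha\bar R))}$. For $\bar R=1$ and $\beta\le2\alpha$, the rates of \cite{Gil} are therefore optimal.
\item If $B_R=e^{aR^2}$ with $a>0$, then $\log n_*\sim\frac2\alpha\sqrt{aL}$. Rates of ML2R type are thus the optimal ones for a class much larger than that of \cite{LP}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\sc Step 1} (upper bounds). Fix a small $\eta>0$. If $n_*(\eta\eps)=(\eta\eps)^{-2/\beta}$, take $R=1$ and $m=\lceil n_*(\eta\eps)\rceil$. The bias is then at most $\sqrt{V_1}\,\eta\eps$ by \eqref{SE}. Otherwise, let $R$ achieve the inner minimum in \eqref{eq:nstar} for the precision $\eta\eps$, and take
\[
m=\Big\lceil\max\big(R,(B_R/(\eta\eps))^{\frac1{\alpha R}}\big)\Big\rceil .
\]
The bias is then at most $2\eta\eps$ by Proposition~\ref{pro:est}$(a)$.

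In both cases Lemma~\ref{lem:ref}$(a)$ and \eqref{eq:scal} give $\bar n\le C_\eta n_*(\eps)\le C_\eta\eps^{-2/\beta}$. In particular $\bar n\le C_\eta\eps^{-2}\max(1,\bar n^{1-\beta})$. Now apply Proposition~\ref{pro:est}$(b)$ with $\tau=C\eps^{-2}\Sigma_\beta(\bar n)$ to obtain the upper bound in $(a)$.

For $\beta=1$, choose $\tau$ so that the variance bound of Proposition~\ref{pro:est}$(c)$ equals $(1-\max(4,V_1)\eta^2)\eps^2$. Then
\[
\limsup_{\eps\to0}\frac{\eps^2\Comp(\eps)}{(\log n_*(\eps))^2}\le\frac{V_1}{1-\max(4,V_1)\eta^2}\cdot\frac{\chi\,(M-1)}{(\log M)^2}.
\]
Let $\eta\to0$. Then minimize over $M$ in the additive model, or let $M\to1$ in the nested model.

\smallskip\noindent{\sc Step 2} (lower bounds). Constant functions are admissible, and $\|1\|_S^2\le1/V_0$. Lemma~\ref{lem:vT} with $\mu=0$, $\psi=1$ and $K\to\infty$ gives $\Comp(\eps)\ge V_0\eps^{-2}$. This proves $(a)$ when $\beta>1$, and whenever $n_*(\eps)$ is below a fixed threshold.

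In the remaining cases, combine Lemma~\ref{lem:vT} with Proposition~\ref{pro:hard}. The choice $K=2\pi$, $\eta=1/2$ gives $(a)$. For $(b)$, let $\eps\to0$, and then $K\to\infty$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gev}]
Uniformly in $R$, $(B_R/\eps)^{1/R}\asymp R^se^{L/R}$. So we must minimize $\max(R^{2+\alpha},R^{2+s}e^{L/R})$, whose minimum is comparable to $n_*^\alpha$.

If $s\ge\alpha$, the second term dominates. It is at least $cL^{2+s}$, and $R=\lceil L\rceil$ attains this order.

If $s<\alpha$, the choice $R=\lceil2L/((\alpha-s)\log L)\rceil$ makes the first term dominate for large $L$. Conversely, either $R\ge L/((2+\alpha)\log L)$ or $e^{L/R}\ge L^{2+\alpha}$.
\end{proof}

The theorem of \cite{LP} is an asymptotic statement about one fixed family, whereas our hard families vary with $\eps$. The next result shows that the rates cannot be improved for fixed families either.

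\begin{Proposition}\label{pro:ind}
Let $B$ be as in Corollary~\ref{cor:gev} and let $\beta\le1$. There is $c_*>0$, depending on the class $\F$, with the following property. For any algorithms $(\mathcal A_\eps)_{\eps>0}$ there are a single $Y\in\F$ and a sequence $\eps\to0$ along which $\mathcal A_\eps$ has, on $Y$, either RMSE larger than $\eps$ or expected cost larger than $c_*\eps^{-2}\Sigma_\beta(n_*(\eps))^2$. If $\beta=1$, any $c_*<\kappa V_1$ works.
\end{Proposition}

\begin{proof}
Let $\|\mu\|$ be the infimum of the $r>0$ such that $\mu/r$ is admissible and $|\mu(0)|\le r$. The coefficients of $\mu$ satisfy $|c_R|\le B_R\|\mu\|$, and the functions of finite norm form a Banach space.

Let $F_k$ be the set of $\mu$ in the closed unit ball for which $\mathcal A_\eps$ meets both the error and the cost requirement on $Y^\mu$, for all $\eps\le1/k$. The likelihood of a finite run is continuous in $\mu$, so $F_k$ is closed by Fatou's lemma. If the claim fails, the $F_k$ cover the unit ball. By Baire's theorem, some $F_k$ then contains a ball, with center $\mu$ say.

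Take $\psi$ from Proposition~\ref{pro:hard} for the precision $\sqrt\eps$, so that $\|\psi\|\le\eps^{-1/2}$. For any fixed $K$ and small $\eps$, we have $\mu+\theta\psi\in F_k$ whenever $|\theta|\le K\eps$. Since $n_*(\sqrt\eps)\asymp n_*(\eps)$, Lemma~\ref{lem:vT} gives a contradiction if $c_*$ is small enough. For $\beta=1$ it does so as soon as $c_*<\kappa(1-\eta)V_1(1-\pi^2/K^2)$.
\end{proof}

\begin{Remark}
The additional requirement of \cite{LP} that $|c_R|^{1/R}$ have a positive limit does not lower the complexity. Take $s=0$ and $A_1=1/4$, and add to every mean a small fixed multiple of $h^{\alpha k}/(2-h^\alpha)$, where $k$ is an integer with $\alpha k\ge\beta/2$. The new families satisfy all the assumptions of \cite{LP}, with $|c_R|^{1/R}\to1/2$ and a slightly larger $V_1$. Adding a known function does not change the estimation problem.
\end{Remark}

\section{Examples of applications}\label{sec:appli}
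\subsection{Euler scheme of a diffusion}
Consider $dX_t=b(X_t)dt+\sigma(X_t)dW_t$, $X_0=x_0\in\R^d$, on $[0,1]$. Let $\bar X^h$ be its Euler scheme with step $h$, and put $Y_0=f(X_1)$ and $Y_h=f(\bar X^h_1)$. Expansions of the bias at every order are due to Talay and Tubaro \cite{TT} for smooth $f$, and extend to bounded Borel $f$ following Bally and Talay \cite{BT}. To let $R$ grow with $1/\eps$, we need to know how the constants depend on $R$.

\begin{Theorem}\label{thm:euler}
Assume that $b$ and $\sigma$ extend to bounded holomorphic functions on a tube $\{|\mathrm{Im}\,z|<r_0\}$, and that $\sigma\sigma^{\mathsf T}$ is uniformly elliptic on $\R^d$. Let $f$ be Borel with $|f(x)|\le Ce^{C|x|}$. Then \eqref{WE} holds with $\alpha=1$ and $B_R=A^R(R!)^2$ for some $A>0$.
\end{Theorem}

The proof is given in Appendix~\ref{app:B}. By Corollary~\ref{cor:gev}, $n_*\asymp L^4$. Several schemes are coupled by sampling $W$ on the union of their grids, so the additive model applies.

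If $f$ is Lipschitz, then $\beta=1$, and Euler schemes alone achieve the cost $O(\eps^{-2}(\log L)^2)$. If $f$ is the indicator of a half-space, every $\beta<1/2$ is allowed \cite{Avi}, and the cost is $O(\eps^{-2}L^{2+\delta})$ for every $\delta>0$. Methods that use the coefficients in other ways, such as exact simulation \cite{BJL}, can reach $\eps^{-2}$ for elliptic diffusions. They lie outside the model of Section~\ref{sec:prelim}.

\subsection{Nested Monte Carlo}
We compute the probability that $\E[X\mid\Xi]\ge0$, where $X=a(\Xi)+\varsigma(\Xi)Z$ with $\varsigma>0$, and $Z$ is centered, sub-Gaussian and independent of $\Xi$. Put $U=-a(\Xi)/\varsigma(\Xi)$, and let $\bar Z_h$ be the mean of the first $1/h$ inner copies of $Z$. Then $Y_0=\mathbf 1_{\{U\le0\}}$ and $Y_h=\mathbf 1_{\{U\le\bar Z_h\}}$.

\begin{Proposition}
Assume that the distribution function $H$ of $U$ satisfies $\sup|H^{(k)}|\le C^kk!$ for all $k\ge1$. Then \eqref{SE} holds with $\beta=1/2$, and \eqref{WE} holds with $\alpha=1$ and $B_R=A^RR!$. Hence the estimator \eqref{eq:est} costs $O(\eps^{-2}L^{3/2})$.
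\end{Proposition}

\begin{proof}
First, $\|Y_h-Y_0\|_2^2=\E|H(\bar Z_h)-H(0)|\le Ch^{1/2}$.

Next, $\E Y_h=\E H(\bar Z_h)$ and $\E\bar Z_h^{2R}\le(CRh)^R$. By Taylor's formula, $\E Y_h$ differs by at most $(CRh)^R$ from
\[
Q_R(h)=\sum_{k<2R}H^{(k)}(0)\,m_k(h)/k!,\qquad m_k(h)=\E\bar Z_h^k .
\]
Let $\Lambda$ be the cumulant generating function of $Z$. It is holomorphic near $0$, with $|\Lambda(t)|\le C|t|^2$, and $\sum_km_k(h)t^k/k!=\exp(\Lambda(th)/h)$. So $m_k$ is a polynomial divisible by $h^{\lceil k/2\rceil}$. In particular, the coefficients of $Q_R$ of degree less than $R$ do not change when $R$ increases.

Cauchy's estimate on $|t|=cR$ gives $|m_k(z)|\le C^R$ for $k<2R$ and complex $|z|\le1/R$. Thus $|Q_R|\le C^R$ on that disc. Apply Lemma~\ref{lem:taylor} with $r=1/R$, taking $y=Q_R(h)$ if $h\le r/2$ and $y=\E Y_h$ otherwise. The remainder of order $R$ is at most $(CRh)^R$.
\end{proof}

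For comparison, the adaptive method of Giles and Haji-Ali \cite{GH} costs $O(\eps^{-2}L^2)$, under much weaker regularity assumptions.

\section{Practitioner's corner}\label{sec:practi}
Under the assumptions of \cite{LP}, the optimal rates do not require any knowledge of the $c_R$. With the choices of Table~\ref{tab}, the bias bound $2A_0A_1^RR^{-\alpha R}$ is $\eps^{2+o(1)}$.

\begin{table}[ht]\centering
\begin{tabular}{l|l}
depth and first refiner&$R=m=\lceil2L/(\alpha\log L)\rceil$\\\midrule
refiners and weights&\eqref{eq:ref} and \eqref{eq:w}\\\midrule
root&$M=2$, or $M\simeq4.92$ if $\beta=1$ and the cost is additive\\\midrule
size $\tau$&such that the variance is just below $\eps^2$
\end{tabular}
\caption{Parameters of the estimator \eqref{eq:est} for geometrically bounded remainders.}\label{tab}
\end{table}

The Poisson sizes serve only to make Theorem~\ref{thm:main} uniform in $B$. Replacing both $P_i$ and $t_i$ by $\lceil t_i\rceil$ gives a linear estimator with deterministic sizes and the same variance bound. The extra cost is at most $2R\bar n$, which is a power of $L$ in the setting of Corollary~\ref{cor:gev}. We report no numerical experiments and make no claim about the gain at moderate precision.

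\appendix
\section{Appendix: polynomial estimates}\label{app:A}
\begin{proof}[Proof of Lemma~\ref{lem:ref}]
The case $R=1$ is trivial, so let $R\ge2$.

$(a)$ We have $n_{i+1}\le(1+1/m)\,n_i(y_i/y_{i+1})^{1/\alpha}$, with $(1+1/m)^{R-1}\le e$ and $y_1/y_R=1+4R^2$. This bounds $n_R$. With $\phi=\pi/(2(R-1))$, we can write $y_{R-k}=(4R^2)^{-1}+\sin^2(k\phi)$. The ratio of two consecutive terms is at most $4$, except for $y_{R-1}/y_R\le1+4R^2\phi^2\le41$.

$(b)$ By construction, $(n_j/n_i)^\alpha\ge y_i/y_j>1$ for $j>i$, and $(n_j/n_i)^\alpha\le y_i/y_j<1$ for $j<i$. Hence $|\w_i|\le|w_i^0|$, where $w_i^0=\prod_{j\ne i}(1-y_i/y_j)^{-1}$. These are the Lagrange weights at $0$ for the nodes $y_i$, and $w_i^0$ has the sign $(-1)^{R-i}$. Let $T_{R-1}$ be the Chebyshev polynomial of degree $R-1$. The polynomial $T_{R-1}(1+\frac1{2R^2}-2y)$ takes the value $(-1)^{R-i}$ at $y_i$. Therefore
\[
\sum_i|w_i^0|=T_{R-1}\Big(1+\frac1{2R^2}\Big)\le T_{R-1}\Big(\cosh\frac1R\Big)\le\cosh1 .
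\]

$(c)$ Put $x_i=n_i^{-\alpha}$ and fix $j\ge2$. Let $p$ be the polynomial of degree less than $R$ that equals $1$ at $x_1,\dots,x_{j-1}$ and $0$ at $x_j,\dots,x_R$. Then $p(0)=1-\W_j$. By Rolle's theorem, $p'$ vanishes in each of the $R-2$ gaps between consecutive nodes other than $(x_j,x_{j-1})$. These zeros are simple and there are no others.

Since $p'>0$ on $[x_j,x_{j-1}]$, its sign on $[0,x_R]$ is $(-1)^{R-j}$. So $\W_j-1=\int_0^{x_R}p'$ has the sign $(-1)^{R-j}$. Together with $\W_1=1$, this gives $|\W_j-1|\le|\W_{j-1}-\W_j|=|\w_{j-1}|$. As $\w_R=\W_R>1$, the sum is at most $\cosh1-1<1$.
\end{proof}

\begin{Lemma}\label{lem:taylor}
Let $F(z)=\sum_ka_kz^k$ satisfy $|F|\le A$ on $\{|z|<r\}$. Let $x>0$ and $|y|\le A$, and assume that $y=F(x)$ if $x\le r/2$. Then, for all $R\ge1$,
\[
\Big|y-\sum_{k<R}a_kx^k\Big|\le A\,(4x/r)^R .
\]
\end{Lemma}

\begin{proof}
We have $|a_k|\le Ar^{-k}$. If $x\le r/2$, the tail of the series is at most $2A(x/r)^R$. Otherwise $y$ and each of the $R$ terms are at most $A(2x/r)^R$ in absolute value, and $R+1\le2^R$.
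\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Put $\Lambda=\nu^\alpha=m^{2+\alpha}$ and
\[
P(x)=\prod_{n=1}^m(1-n^\alpha x)\prod_{j=1}^{m-1}\Big(1-\frac{m^\alpha x}{\sin^2(j\pi/m)}\Big).
\]
The first product vanishes at the $m$ coarsest steps. For $m^\alpha x=\sin^2\phi$, the second is the Fej\'er kernel $\sin^2(m\phi)/(m^2\sin^2\phi)$. Hence, on $[0,m^{-\alpha}]$,
\[
0\le P(x)\le\min\big(1,(\Lambda x)^{-1}\big),\qquad|P'|\le8\Lambda,\qquad|P''|\le64\Lambda^2 .
\]
The last two bounds follow from Markov's inequality, since $\deg P<2m$.

Let $\ell=\lceil1/\alpha\rceil+1$, $q=\ell+4$ and $G=1-(1-P^q)^\ell$. Set $g(h)=G(h^\alpha)$ for $h\le1/m$, and $g(h)=0$ for $h\ge1/m$. The polynomial $G$ vanishes to order at least $q$ at $n^{-\alpha}$ for every $n\le m$. So $g$ is $C^2$ on $(0,1]$ and agrees with $G(h^\alpha)$ on $\Hr$.

On $[0,m^{-\alpha}]$, use $1-P^q\le8q\Lambda x$ when $\Lambda x\le1$, and $P\le(\Lambda x)^{-1}$ otherwise. This gives
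\[
|xG'(x)|+|x^2G''(x)|\le C\min\big((\Lambda x)^\ell,(\Lambda x)^{-\ell}\big).
\]
Since $\Lambda h^\alpha=(\nu h)^\alpha$ and $\alpha\ell\ge1$, we obtain \eqref{eq:g1}.

Finally, $n^\alpha\le\Lambda/n^2$ for $n\le m$, and $\sin(j\pi/m)\ge2\min(j,m-j)/m$. So, for complex $z$,
\[
|P(z)|\le\prod_{j\ge1}\big(1+\Lambda|z|/j^2\big)^3\le e^{3\pi\sqrt{\Lambda|z|}} .
\]
Thus $|G|\le C^R$ on the disc of radius $R^2/\Lambda$. Lemma~\ref{lem:taylor}, with $y=g(h)\in[0,1]$, gives \eqref{eq:g2}.
\end{proof}

\section{Appendix: proof of Theorem~\ref{thm:euler}}\label{app:B}
We truncate the scheme at frequency $\lambda$. The truncated scheme is holomorphic in $h$ on a disc of radius $c\lambda^{-2}$, and the truncation error is exponentially small in $\lambda$. Constants below depend on $b,\sigma,f,x_0$, but not on $h=1/n$, $\lambda$ or $R$.

Write $D=-i\nabla$ and $\Op(p)u(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}p(x,\xi)\hat u(\xi)d\xi$. Splitting $f$ over the orthants, we may assume $f=e^{\omega\cdot x}f_0$ with $\omega\in\R^d$ and $f_0\in L^2$. Then $\E Y_h=e^{\omega\cdot x_0}u(h)$, where $u(h)=(P^nf_0)(x_0)$ and
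\[
P=\Op(e^{-ha}),\qquad a(x,\xi)=\tfrac12(\xi-i\omega)^{\mathsf T}\sigma\sigma^{\mathsf T}(x)(\xi-i\omega)-ib(x)\cdot(\xi-i\omega).
\]
This operator has a positive kernel of total mass at most $e^{Ch}$. So $\|P^k\|_{\infty\to\infty}\le C$ for $k\le n$.

\smallskip\noindent{\sc Step 1} (stability). Let $\tilde a=a_2+a_1+a_0$, where $a_j(x,\xi)$ is a homogeneous polynomial of degree $j$ in $\xi$. Assume that its complex coefficients have bounded derivatives of all orders and that $\mathrm{Re}\,a_2\ge c|\xi|^2$. We claim that
\begin{equation}\label{eq:stab}
\|\Op(e^{-h\tilde a})\|_{2\to2}\le1+Ch,
\end{equation}
uniformly when these bounds are uniform.

We use the Weyl calculus for symbols with bounded derivatives of all orders, and the Fefferman-Phong inequality \cite[Sections 18.5--18.6]{Hor}. The latter says that if such a symbol $q$ is nonnegative, then $q^w(x,\hbar D)\ge-C\hbar^2$, where $C$ depends on finitely many derivatives of $q$.

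Take $\hbar=\sqrt h$ and $p_0=e^{-a_2(x,\zeta)}$. The operator $\tilde P=\Op(e^{-h\tilde a})$ has the semiclassical symbol $p_0-\hbar a_1p_0+O(\hbar^2)$. Up to an operator of norm $O(\hbar^2)$, the Weyl symbol of $\tilde P^*\tilde P$ is therefore $|p_0|^2+\hbar r$, with
\[
r=2\,\mathrm{Re}\big(\bar p_0(\tfrac i2\partial_x\!\cdot\!\partial_\zeta p_0-a_1p_0)\big)+\tfrac1{2i}\{\bar p_0,p_0\}.
\]
The real symbol $r$ vanishes at $\zeta=0$, so $|r|\le C\min(1,|\zeta|)$. On the other hand, $1-|p_0|^2\ge c\min(1,|\zeta|)^2$. Hence $1-|p_0|^2-\hbar r+C\hbar^2\ge0$, and the Fefferman-Phong inequality gives \eqref{eq:stab}.

\smallskip\noindent{\sc Step 2} (truncation). Fix a small $\varrho>0$. For $|y|,|y'|\le\varrho$, the operator $e^{y\cdot D}$ is the translation by $-iy$. By analyticity and the Paley-Wiener theorem,
\[
e^{y'\cdot D}Pe^{-y\cdot D}=\Op\big(e^{-ha(x-iy',\xi)+(y'-y)\cdot\xi}\big).
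\]
If $|y'-y|\le6\varrho h$, this operator has norm at most $1+Ch$ by \eqref{eq:stab}.

For an integer $\lambda\ge1$, let $\Pi$ be the projection on the frequencies $|\xi|\le\lambda$. Put $P_\lambda=\Pi P\Pi$ and $\Phi=\sum_{j=1}^d\cosh(\varrho D_j)$. Let $Q$ be $P$ or $P_\lambda$. We chain the previous bound along segments joining two points of $\{\pm\varrho e_j\}$, and use that $\Pi$ commutes with $e^{y\cdot D}$. This gives
\begin{equation}\label{eq:smooth}
\|Q^k\|_{2\to2}\le C\quad(k\le n),\qquad\|\Phi Q^k\Phi\|_{2\to2}\le C\quad(n/3\le k\le n).
\end{equation}
The operator $\Phi^{-1}$ maps $L^2$ into $L^\infty$. The norm of $(1-\Pi)\Phi^{-1}$ from $L^2$ to $L^2$ or to $L^\infty$ is at most $Ce^{-c\lambda}$.

Assume now that $n\ge3$ and $h\lambda^2\le1$. Expanding $e^{-ha}$ in series shows that $\|e^{y\cdot D}(P-1)\Pi e^{-y\cdot D}\|_{2\to2}\le Ch\lambda^2$ for $|y|\le\varrho$. So the same bound holds for $(P-1)\Pi$ and for $\Phi(P-1)\Pi\Phi^{-1}$. Write
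\[
P^n-P_\lambda^n=P^n(1-\Pi)+\sum_{k=0}^{n-1}P^{n-1-k}(1-\Pi)(P-1)\Pi P_\lambda^k .
\]
If $j\ge n/3$, then \eqref{eq:smooth} gives $\|P^j(1-\Pi)\|_{2\to\infty}\le Ce^{-c\lambda}$. This handles the first term and the terms with $n-1-k\ge n/3$. In the other terms $k\ge n/3$, and we use the factorization
\[
P^{n-1-k}\cdot(1-\Pi)\Phi^{-1}\cdot\Phi(P-1)\Pi\Phi^{-1}\cdot\Phi P_\lambda^k ,
\]
whose first factor is bounded on $L^\infty$. Each term of the sum thus has norm at most $Ch\lambda^2e^{-c\lambda}$ from $L^2$ to $L^\infty$. Therefore
\begin{equation}\label{eq:gal}
|u(h)-(P_\lambda^nf_0)(x_0)|\le Ce^{-c\lambda}.
\end{equation}

\smallskip\noindent{\sc Step 3} (complex steps). On the space $\Pi L^2$ we have $P_\lambda=1+hK(h)$, where
\[
K(z)=\sum_{k\ge1}\frac{(-1)^kz^{k-1}}{k!}\,\Pi\Op(a^k)\Pi .
\]
Let $\|\cdot\|_*$ be the operator norm from $H^1$ to $H^{-1}$ on this space. The differential operator $\Op(a^k)$ has order $2k$, and the $W^{1,\infty}$-norms of its coefficients sum to at most $C^k$. So $\|\Pi\Op(a^k)\Pi\|_*\le C^k\lambda^{2k-2}$. Also $\|v\|_{H^1}\le2\lambda^2\|v\|_{H^{-1}}$ on $\Pi L^2$.

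Let $r_\lambda=c_1\lambda^{-2}$ with $c_1$ small, and let $|z|<r_\lambda$. Then $\|K(z)-K(0)\|_*\le C|z|\lambda^2$ and $\|K(z)^k\|_*\le C^k\lambda^{2k-2}$. Hence $\mathcal L(z)=z^{-1}\log(1+zK(z))$ is holomorphic, and $\|\mathcal L(z)-K(0)\|_*\le Cc_1$.

By ellipticity and integration by parts, $\mathrm{Re}\langle K(0)v,v\rangle\le-c\|v\|_{H^1}^2+C\|v\|_2^2$. For $c_1$ small this gives $\mathrm{Re}\langle\mathcal L(z)v,v\rangle\le C\|v\|_2^2$, and so $\|e^{\mathcal L(z)}\|_{2\to2}\le C$. Consequently
\[
F_\lambda(z)=(e^{\mathcal L(z)}\Pi f_0)(x_0)
\]
is holomorphic and bounded by $C\lambda^{d/2}$ on $\{|z|<r_\lambda\}$. Since $e^{\mathcal L(h)}=P_\lambda^n$, \eqref{eq:gal} says that $|F_\lambda(h)-u(h)|\le Ce^{-c\lambda}$ for $h\in\Hr$, $h<r_\lambda$.

\smallskip\noindent{\sc Step 4} (summation). Put $r=r_{\lambda+1}$ and $v_\lambda=F_{\lambda+1}-F_\lambda$. Let $p=\lceil\gamma\lambda\rceil$ with $\gamma\in(0,1)$ small. For $1\le i\le p$, let $h_i$ be the largest element of $\Hr$ not exceeding $ir/(10p)$. The rounding error is at most $r^2/100\le r/(20p)$, so $|h_i-h_j|\ge|i-j|r/(20p)$.

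On $\{|z|\le r/10\}$, the Lagrange interpolant of $v_\lambda$ at these points is bounded by $(8e)^pCe^{-c\lambda}$. By Hermite's formula, the interpolation error there is at most $C\lambda^{d/2}(2/9)^p$. For $\gamma$ small we conclude that $|v_\lambda|\le Ce^{-c\lambda}$ on this disc, with a smaller $c$.

For $h\in\Hr$, let $u_\lambda(h)$ be $F_\lambda(h)$ if $h<r_\lambda$, and $u(h)$ otherwise. Then
\[
u=u_1+\sum_{\lambda\ge1}(u_{\lambda+1}-u_\lambda).
\]
The term of index $\lambda$ is $O(e^{-c\lambda})$ on $\Hr$ and equals $v_\lambda(h)$ for $h\le r_{\lambda+1}/10$. Apply Lemma~\ref{lem:taylor} to $u_1$ and to each term. The series of Taylor coefficients converge absolutely, and $u$ has an expansion whose remainder of order $R$ is at most
\[
(Ch)^R\Big(1+\sum_{\lambda\ge1}\lambda^{2R}e^{-c\lambda}\Big)\le A^R(R!)^2h^R .
\]
The constant term of this expansion is $\lim_{h\to0}u(h)$. Finally, $\E Y_h\to\E Y_0$. This follows from \cite{BT} for bounded Borel $f$, and extends to our $f$ because $b$ and $\sigma$ are bounded, so that the Euler schemes have uniformly bounded exponential moments. \qed

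\end{document}
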